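\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Typ}{\operatorname{Typ}}
\newcommand{\gp}{\operatorname{gr-proj}}
\newcommand{\Vgr}{V^{\mathrm{gr}}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\Lx}{((x,\varphi))}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\title[Semilocal skew Laurent series rings and exchange rings]{A characterization of semilocal skew Laurent series rings and a family of exchange rings}
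\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a skew Laurent series ring $A\Lx$ is semilocal, answering questions of Tuganbaev. This happens exactly when $A$ is semilocal and its Jacobson radical satisfies a twisted nil condition, which we express by means of finite Toeplitz matrices. Both $A$ and $A\Lx$ are then semiperfect but, in contrast with the untwisted case, the radical of $A$ need not be nil. We also show that $A\Lx$ is an exchange ring whenever $A$ is von Neumann regular, and we compute its monoid of finitely generated projective modules whenever $A$ is right semihereditary. These two results hold for completions of $\Z$-graded rings, and we use them to realize the type semigroup of any local homeomorphism of a totally disconnected compact space by an exchange algebra over an arbitrary field.
\end{abstract}

\maketitle
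\tableofcontents

\section{Introduction}

Skew Laurent series rings are among the oldest sources of examples in noncommutative algebra. For a ring $A$ with an automorphism $\varphi$, the ring $A\Lx$ consists of the series $\sum_{i\ge m}a_ix^i$, multiplied according to the rule $xa=\varphi(a)x$. It is a division ring when $A$ is one, and a natural line of research asks which weaker properties pass between $A$ and $A\Lx$. Properties concerning idempotents and the Jacobson radical turn out to be delicate. For instance, Sonin proved that $A((x))$ is von Neumann regular only if $A$ is semisimple Artinian \cite{Son95}.

It was asserted in \cite{Son96} that $A\Lx$ is semiperfect whenever $A$ is. Ziembowski \cite{Zie14} disproved this by showing that, if the \emph{untwisted} ring $A((x))$ is semilocal, then $A$ is semiperfect and $J(A)$ is nil. Tuganbaev then posed the following problems, see \cite[Section 3]{Tug20}.
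\begin{itemize}[leftmargin=1.1cm]
\item[(3.3)] If $A\Lx$ is semilocal, must $A$ be semiperfect with nil Jacobson radical?
\item[(3.4)] When is $A\Lx$ semilocal?
\end{itemize}
In this paper we answer both. The relevant condition on $J(A)$, which we call being \emph{$\varphi$-Toeplitz nil}, asks for the vanishing of some entries in the inverses of certain finite matrices over $A$ (Definition \ref{def-toeplitz}). Its simplest instance says that $a\varphi^{-1}(a)\cdots\varphi^{-n}(a)=0$ for large $n$.

\begin{theorem}[Theorem \ref{thm-semilocal}]\label{intro-semilocal}
For any ring $A$ and any automorphism $\varphi$ of $A$, the following are equivalent:
\begin{enumerate}[(a),leftmargin=0.8cm]
\item $A\Lx$ is semilocal.
\item $A\Lx$ is semiperfect.
\item $A$ is semiperfect and $J(A\Lx)=J(A)\Lx$.
\item $A$ is semilocal and $J(A)$ is $\varphi$-Toeplitz nil.
\end{enumerate}
\end{theorem}

Thus the first half of (3.3) has a positive answer. The second half has a negative one: there is a commutative reduced local ring $A$, not a field, for which $A\Lx$ is local (Example \ref{ex-nonnil}). This cannot occur for automorphisms of finite order, where the criterion takes a classical form. We denote the prime radical of $A$ by $\beta(A)$.

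\begin{theorem}[Theorem \ref{thm-inner}]
Suppose that some positive power of $\varphi$ is inner. Then $A\Lx$ is semilocal if and only if $A/\beta(A)$ is semisimple Artinian.
\end{theorem}

We also give a negative answer to \cite[Question 3.1]{Tug20}, on semidistributive rings (Example \ref{ex-semidistributive}).

The semiperfect rings are precisely the semilocal exchange rings, so it is natural to look at the exchange property beyond the semilocal case. Here it is convenient to work with the completion $\wh S$ of an arbitrary $\Z$-graded ring $S$. We write $V(R)$ for the monoid of isomorphism classes of finitely generated projective right $R$-modules, and $\Vgr(S)_{\Z}$ for its graded version modulo the shift.

\begin{theorem}[Theorems \ref{thm-V} and \ref{thm-exchange}]\label{intro-graded}
If $S$ is graded semihereditary, then $V(\wh S)\cong\Vgr(S)_{\Z}$. If $S$ is graded regular, then $\wh S$ is moreover an exchange ring.
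\end{theorem}

In particular, although regularity is almost always lost in passing from $A$ to $A((x))$, the exchange property survives. The formula for the monoid extends a result of Vitas \cite{Vit24}, who computed $K_0(A\Lx)$ when $A$ is a commutative Dedekind domain and $\varphi$ acts trivially on its class group.

Theorem \ref{intro-graded} has a bearing on the realization problem, which asks which conical refinement monoids are of the form $V(R)$ for a regular ring, or an exchange ring, $R$; see \cite{Ara09}. All finitely generated ones are realized by regular algebras \cite{ABP20}, and so are the countable super adaptable ones \cite{ABCPV26}. These monoids are tame, that is, direct limits of finitely generated refinement monoids. For wild monoids, the closest work is that of Ara and Goodearl \cite{AG17}, who treated some specific examples and obtained an exchange algebra by inverting suitable elements of a semigroup algebra. Power series were used earlier for graph monoids in \cite{AB07}. We obtain the following.

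\begin{theorem}[Theorem \ref{thm-type}]
Let $\sigma$ be a local homeomorphism of a totally disconnected compact Hausdorff space $X$, and let $K$ be any field. There is an exchange $K$-algebra $R$ such that $V(R)$ is isomorphic to the type semigroup of $(X,\sigma)$.
\end{theorem}

This family contains wild monoids which no regular algebra over an uncountable field realizes (Example \ref{ex-shift}). We stress that it is only a partial result on the realization problem, which we do not solve. Nor do we characterize all pairs $(A,\varphi)$ for which $A\Lx$ is an exchange ring.

The paper is organized as follows. Section \ref{sec-prelim} fixes notation and lists the results that we quote. In Section \ref{sec-graded} we study projective modules over $\wh S$ through their initial terms, and we prove Theorem \ref{intro-graded}. Section \ref{sec-semilocal} contains the solution of Tuganbaev's problems. Type semigroups are treated in Section \ref{sec-type}.

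\section{Preliminaries}\label{sec-prelim}

Rings are unital, and modules are right modules unless otherwise stated. The words \emph{regular} and \emph{semisimple} stand for von Neumann regular and semisimple Artinian.

\subsection{Semilocal rings and exchange rings}

A ring $A$ is \emph{semilocal} if $A/J(A)$ is semisimple, and \emph{semiperfect} if in addition idempotents lift modulo $J(A)$. It is an \emph{exchange ring} if for each $a\in A$ there is an idempotent $e\in aA$ with $1-e\in(1-a)A$, see \cite{GW76,Nic77}. We will use three known results.
\begin{enumerate}[(F1),leftmargin=1cm]
\item (Camps and Dicks \cite{CD93}) Let $A$ be a subring of a semilocal ring $R$, such that every element of $A$ which is invertible in $R$ is invertible in $A$. Then $A$ is semilocal.
\item (Levitzki, see \cite[Part II, Theorem 35]{Kap72}) A multiplicative semigroup of nilpotent elements in a semisimple ring is nilpotent.
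\item (\cite[Theorem 27.6]{AF92}) A ring is semiperfect if and only if every simple module has a projective cover.
\end{enumerate}

\subsection{Skew Laurent series}

Let $\varphi$ be an automorphism of $A$. An ideal $N$ of $A$ is \emph{invariant} if $\varphi(N)=N$. In that case $N\Lx$ denotes the ideal of all series with coefficients in $N$, which is the kernel of the surjection $A\Lx\to(A/N)\Lx$. We write $A[[x,\varphi]]$ for the subring of power series. Every element of $1+xA[[x,\varphi]]$ is a unit.

For $k\ge1$, consider the subring $A((x^k,\varphi^k))$. Deleting the terms whose degree is not divisible by $k$ is a bimodule retraction of $A\Lx$ onto it. Hence this subring contains the inverse of each of its elements which is invertible in $A\Lx$. The same holds for the subring $A$, by taking constant terms.

\subsection{Completions of graded rings}

Let $S=\bigoplus_{i\in\Z}S_i$ be a graded ring. The shifts of a graded module $M$ are given by $M(k)_i=M_{i+k}$. Let $\gp(S)$ be the category of finitely generated graded projective modules, with maps of degree zero, and let $\Vgr(S)$ be its monoid of isomorphism classes. We denote by $\Vgr(S)_{\Z}$ the quotient of $\Vgr(S)$ by the congruence generated by the pairs $([P],[P(1)])$.

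\begin{definition}
We say that $S$ is \emph{graded semihereditary} if every finitely generated graded submodule of an object of $\gp(S)$ is projective. It is \emph{graded regular} if every such submodule is a graded direct summand.
\end{definition}

If $S$ is graded semihereditary, then every map in $\gp(S)$ has projective image, so its kernel is a direct summand of its domain. In particular, the intersection of two finitely generated graded submodules of an object of $\gp(S)$ is finitely generated.

The \emph{completion} $\wh M$ of a graded module $M$ is the set of formal sums $v=\sum_{i\ge m}v_i$, with $m\in\Z$ and $v_i\in M_i$. It is filtered by the subgroups $F^k\wh M=\prod_{i\ge k}M_i$. Then $\wh S$ is a ring and $\wh M$ is an $\wh S$-module. Note that $\wh{M(k)}$ is the same module as $\wh M$, with a shifted filtration.

If $P\in\gp(S)$, then $\wh P$ is a finitely generated projective $\wh S$-module. A homomorphism $f\colon\wh P\to\wh Q$, where $P,Q\in\gp(S)$, is given by a matrix over $\wh S$. Therefore $f=\sum_{j\ge-d}f_j$ for some $d\ge0$, where $f_j\colon P\to Q$ is $S$-linear of degree $j$. When we can take $d=0$, we say that $f$ is \emph{filtered}, with \emph{initial part} $f_0$.

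\begin{example}\label{ex-laurent}
If $S=A[x^{\pm1},\varphi]$, then $\wh S=A\Lx$. Since $x$ is a unit of degree one, $M\mapsto M_0$ is an equivalence from graded $S$-modules to $A$-modules. So $S$ is graded semihereditary if $A$ is right semihereditary, and graded regular if $A$ is regular. Moreover, $\Vgr(S)_{\Z}$ is the quotient $V(A)_\varphi$ of $V(A)$ by the relations $[e]=[\varphi(e)]$, where $e$ runs over the idempotent matrices over $A$.
\end{example}

\section{Projective modules over completions}\label{sec-graded}

In this section we compare the projective modules over $\wh S$ with the graded projective modules over $S$.

\subsection{Initial submodules}

Let $P\in\gp(S)$ and let $N$ be a submodule of $\wh P$. The \emph{initial submodule} of $N$ is the graded submodule $\ini(N)$ of $P$ given by
$$\ini(N)_k=\{v_k\mid v\in N\cap F^k\wh P\}.$$
Our first lemma is the standard lifting argument for complete filtrations.

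\begin{lemma}\label{lem-lift}
Let $P,Q\in\gp(S)$.
\begin{enumerate}[(i),leftmargin=0.8cm]
\item A filtered map $\wh Q\to\wh P$ whose initial part is bijective is an isomorphism.
\item If $N\subseteq\wh P$ is a submodule with $\ini(N)=Q$, then there is a filtered injective map $f\colon\wh Q\to\wh P$, with image $N$, whose initial part is the inclusion.
\end{enumerate}
\end{lemma}
\begin{proof}
We start with (ii). Write $Q$ as a summand of a graded free module $G$, with homogeneous basis $g_1,\dots,g_r$ and projection $\pi\colon G\to Q$. Choose $v^{(j)}\in N\cap F^{\deg g_j}\wh P$ whose component of degree $\deg g_j$ is $\pi(g_j)$. The assignment $g_j\mapsto v^{(j)}$ defines a filtered map on $\wh G$, and we let $f$ be its restriction to $\wh Q$. Its image lies in $N$. Its initial part is the inclusion, so $f$ is injective.

If $v\in N\cap F^k\wh P$, then there is $q_k\in Q_k$ such that $v-f(q_k)\in N\cap F^{k+1}\wh P$. Iterating, we obtain $q=\sum_{i\ge k}q_i\in\wh Q$ with $f(q)=v$. This proves (ii). The same approximation, with $N=\wh P$, proves (i).
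\end{proof}

Initial submodules need not be finitely generated. The key observation is that, for a direct summand, only a bounded range of degrees has to be inspected.

\begin{proposition}\label{prop-finite}
Let $S$ be graded semihereditary, let $P\in\gp(S)$, and let $N$ be a direct summand of $\wh P$. Then $\ini(N)\in\gp(S)$ and $N\cong\wh{\ini(N)}$.
\end{proposition}
\begin{proof}
Let $q=\sum_{j\ge-d}q_j$ be an idempotent endomorphism of $\wh P$ with kernel $N$, and set $q_j=0$ for $j<-d$. Consider the map in $\gp(S)$
$$\Theta\colon\bigoplus_{i=0}^dP(i)\longrightarrow\bigoplus_{l=-d}^0P(l),\qquad
\Theta(m_0,\dots,m_d)=\Big(\sum_{i=0}^dq_{l-i}(m_i)\Big)_l.$$
For $v\in F^k\wh P$, the tuple $\Theta(v_k,\dots,v_{k+d})$ lists the components of $q(v)$ in degrees $k-d,\dots,k$. So it vanishes if and only if $q(v)\in F^{k+1}\wh P$.

We claim that $\ini(N)$ is the projection of $\ker\Theta$ to the first summand $P$. One inclusion is clear from the above. For the other, let $(m_0,\dots,m_d)\in\ker\Theta$ be homogeneous of degree $k$, and put $v=m_0+\dots+m_d\in F^k\wh P$. Then $v-q(v)$ belongs to $N\cap F^k\wh P$, and its component of degree $k$ is $m_0$. This proves the claim.

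Since $\ker\Theta$ is finitely generated, so is $\ini(N)$. Hence $\ini(N)$ is projective, and Lemma \ref{lem-lift}(ii) applies.
\end{proof}

\subsection{The monoid of projective modules}

We now use initial submodules to decide when two completions are isomorphic.

\begin{theorem}\label{thm-V}
If $S$ is graded semihereditary, then $[P]\mapsto[\wh P]$ induces an isomorphism $\Vgr(S)_{\Z}\cong V(\wh S)$.
\end{theorem}
\begin{proof}
The map is a well-defined homomorphism because $\wh{P(1)}=\wh P$, and it is surjective by Proposition \ref{prop-finite}.

For injectivity, let $\theta\colon\wh P\to\wh Q$ be an isomorphism. Its graph is a direct summand of $\wh P\oplus\wh Q$, and the latter is the completion of $P\oplus Q(k)$ for every $k\in\Z$. Let $N_k\subseteq P\oplus Q(k)$ be the corresponding initial submodule of the graph. Then $N_k\in\gp(S)$ by Proposition \ref{prop-finite}, and
$$(N_k)_n=\{(v_n,\theta(v)_{n+k})\mid v\in F^n\wh P,\ \theta(v)\in F^{n+k}\wh Q\}.$$
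Choose $d$ such that $\theta$ and $\theta^{-1}$ have no components of degree less than $-d$. Then $N_k=P$ for $k<-d$, and $N_k=Q(k)$ for $k>d$. So it suffices to show that $N_k$ and $N_{k+1}$ have the same class in $\Vgr(S)_{\Z}$.

Let $U$ and $W$ be the kernel and the image of the projection $N_k\to Q(k)$. Thus
\begin{align*}
U_n&=\{v_n\mid v\in F^n\wh P,\ \theta(v)\in F^{n+k+1}\wh Q\},\\
W_n&=\{\theta(v)_{n+k}\mid v\in F^n\wh P,\ \theta(v)\in F^{n+k}\wh Q\}.
\end{align*}
Comparing with the description of $N_{k+1}$, we see that the projection $N_{k+1}\to P$ has image $U$ and kernel $W(1)$. Both $U$ and $W$ are images of maps in $\gp(S)$, so they are projective. Therefore
$$N_k\cong U\oplus W\qquad\text{and}\qquad N_{k+1}\cong U\oplus W(1),$$
as required.
\end{proof}

\subsection{The exchange property}

\begin{theorem}\label{thm-exchange}
If $S$ is graded regular, then $\wh S$ is an exchange ring.
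\end{theorem}
\begin{proof}
Let $a\in\wh S$, and let $N$ be the kernel of the split surjection
$$\mu\colon\wh S\oplus\wh S\to\wh S,\qquad\mu(r,s)=ar+(1-a)s.$$
Put $X=S\oplus0$, $Y=0\oplus S$ and $I=\ini(N)$. By Proposition \ref{prop-finite}, $I$ is finitely generated. By graded regularity we can write
$$X=(I\cap X)\oplus X'\qquad\text{and}\qquad Y=\big((I+X)\cap Y\big)\oplus Y'.$$
Then $X\oplus Y=I\oplus X'\oplus Y'$. Let $f\colon\wh I\to N$ be as in Lemma \ref{lem-lift}(ii). Together with the two inclusions, it gives a filtered map $\wh I\oplus\wh{X'}\oplus\wh{Y'}\to\wh S\oplus\wh S$ with bijective initial part. By Lemma \ref{lem-lift}(i), $\wh{X'}\oplus\wh{Y'}$ is a complement of $N$, so $\mu$ maps it isomorphically onto $\wh S$. Thus
$$\wh S=\mu(\wh{X'})\oplus\mu(\wh{Y'}),\qquad\mu(\wh{X'})\subseteq a\wh S,\qquad\mu(\wh{Y'})\subseteq(1-a)\wh S.$$
The component of $1$ in the first summand is the desired idempotent.
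\end{proof}

We record what this gives for skew Laurent series. Part (iii) is well known.

\begin{corollary}\label{cor-laurent}
Let $R=A\Lx$.
\begin{enumerate}[(i),leftmargin=0.8cm]
\item If $A$ is right semihereditary, then $V(R)\cong V(A)_\varphi$.
\item If $A$ is regular, then $R$ is an exchange ring.
\item If $A$ is semisimple, then so is $R$. Moreover, $eR$ is simple for every primitive idempotent $e\in A$.
\end{enumerate}
\end{corollary}
\begin{proof}
Parts (i) and (ii) follow from Example \ref{ex-laurent} and the two theorems above. For (iii), let $S=A[x^{\pm1},\varphi]$ and let $N$ be a right ideal of $R$. Then $S=\ini(N)\oplus C$ for a graded right ideal $C$, and so $R=N\oplus\wh C$ by Lemma \ref{lem-lift}. If $0\ne N\subseteq eR$, then $\ini(N)=eS$ because $eA$ is simple, and the same lemma gives $N=eR$.
\end{proof}

\section{Semilocal skew Laurent series rings}\label{sec-semilocal}

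Throughout this section, $\varphi$ is an automorphism of $A$, and we set $R=A\Lx$, $J=J(A)$ and $\ol A=A/J$.

\subsection{Toeplitz nil ideals}

We first describe, inside $A$, the invariant ideals contained in $J(R)$. Let $d\ge1$, let $\mathbf a=(a_i)_{i\ge-d}$ be a sequence in $J$, and put $a_i=0$ for $i<-d$. The matrices
$$T_n(\mathbf a)=\big(\delta_{jk}-\varphi^{-j}(a_{j-k})\big)_{0\le j,k\le n}$$
are congruent to the identity modulo $J$, so they are invertible.

\begin{definition}\label{def-toeplitz}
An invariant ideal $N\subseteq J$ is \emph{$\varphi$-Toeplitz nil} if, for each $d\ge1$ and each sequence $\mathbf a=(a_i)_{i\ge-d}$ in $N$, there is $n\ge d$ such that the last $d$ entries in the first row of $T_n(\mathbf a)^{-1}$ are zero.
\end{definition}

For instance, if $d=1$ and $a=a_{-1}$ is the only nonzero term, then the last entry of that row is $a\varphi^{-1}(a)\cdots\varphi^{-(n-1)}(a)$. The next result is an algebraic form of Wiener--Hopf factorization.

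\begin{proposition}\label{prop-toeplitz}
For an invariant ideal $N\subseteq J$, the following are equivalent:
\begin{enumerate}[(i),leftmargin=0.8cm]
\item $N\subseteq J(R)$.
\item $N\Lx\subseteq J(R)$.
\item $N$ is $\varphi$-Toeplitz nil.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $L=xA[[x,\varphi]]$. Clearly (ii) implies (i). Assume (i) and let $f\in N\Lx$. Write $f=f'+f''$, where $f'$ is a finite sum of terms $ax^i$ with $a\in N$, and $f''\in L$. Since $1-f''$ is a unit and $f'\in J(R)$, the element $1-f$ is a unit. This gives (ii).

Now let $u=1-\sum_{i\ge-d}a_ix^i$ with all $a_i\in N$. If $g=\sum_{j=0}^nb_jx^{-j}$ and $k\ge0$, then the coefficient of $x^{-k}$ in $gu$ is
\begin{equation}\label{eq-coefficient}
\sum_{j=0}^nb_j\big(\delta_{jk}-\varphi^{-j}(a_{j-k})\big).
\end{equation}

Assume (iii), and let $(b_0,\dots,b_n)$ be the first row of $T_n(\mathbf a)^{-1}$, with $n$ as in Definition \ref{def-toeplitz}. For $k\le n$, the sum \eqref{eq-coefficient} equals $\delta_{0k}$. For $k>n$, it only involves those $b_j$ with $j>n-d$, which are zero. Hence $gu\in1+L$, and $u$ is left invertible. This proves (ii).

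Finally assume (ii), so that $u$ is a unit and $1-u^{-1}\in N\Lx$. Let $L_-$ be the set of finite sums $\sum_{j\ge0}b_jx^{-j}$, and consider the left $A$-module
$$Q=R/(L_-+Lu^{-1}).$$
We have $x^dLu\subseteq L$, that is, $x^dL\subseteq Lu^{-1}$. So $Q$ is generated by the classes of $x,\dots,x^d$, and the image of $N\Lx$ in $Q$ lies in $NQ$. For $i\ge1$, the equality $x^i=x^iu^{-1}+x^i(1-u^{-1})$ shows that the class of $x^i$ lies in $NQ$. By Nakayama's Lemma, $Q=0$.

In particular $u^{-1}\in g+Lu^{-1}$ for some $g=\sum_{j=0}^mb_jx^{-j}$, and then $gu\in1+L$. Put $n=m+d$ and $b_j=0$ for $j>m$. By \eqref{eq-coefficient}, $(b_0,\dots,b_n)$ is the first row of $T_n(\mathbf a)^{-1}$. This proves (iii).
\end{proof}

\subsection{The radical in the semilocal case}

Our next goal is to show that $J\subseteq J(R)$ whenever $R$ is semilocal. We begin with homogeneous elements.

\begin{lemma}\label{lem-homogeneous}
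Let $h=ax^{-k}$, where $a\in J$ and $k\ge1$. Let $p\in\Z[t]$ be a nonconstant polynomial with constant term $1$ and leading coefficient $\pm1$. If $p(h)$ is a unit of $R$, then $h$ is nilpotent.
\end{lemma}
\begin{proof}
Suppose first that $p=1-t$. Write $(1-h)^{-1}=\sum_is_i$, with $s_i\in Ax^i$. Comparing degrees, we get $s_0=1+hs_k$ and $s_{-nk}=h^ns_0$ for all $n\ge1$. Now $s_0\in1+J$ is a unit, and $s_{-nk}=0$ for large $n$. So $h$ is nilpotent.

In general, let $m=\deg p$ and let $C$ be the companion matrix of the monic polynomial $t^mp(1/t)$. Then $C\in GL_m(\Z)$ and $\det(1-tC)=p(t)$. Thus $1-hC$ is invertible over the commutative subring of $R$ generated by $h$ and $p(h)^{-1}$. We have $hC=(aC)x^{-k}$ with $aC\in J(M_m(A))$, so the first case, applied to $M_m(A)$, shows that $h^nC^n=0$ for some $n$. Hence $h^n=0$.
\end{proof}

\begin{proposition}\label{prop-radical}
If $R$ is semilocal, then $A$ is semilocal and $J(R)=J\Lx$.
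\end{proposition}
\begin{proof}
The ring $A$ is semilocal by (F1). Then $R/J\Lx=\ol A\Lx$ is semisimple by Corollary \ref{cor-laurent}(iii), so that $J(R)\subseteq J\Lx$.

For the reverse inclusion, consider the multiplicative semigroup
$$\mathcal H=\{ax^{-k}\mid a\in J,\ k\ge1\}.$$
We claim that each $h\in\mathcal H$ is nilpotent. Define $p_1=1-t$ and $p_{j+1}=1-tp_1\cdots p_j$. These polynomials are as in Lemma \ref{lem-homogeneous}, and they are pairwise comaximal in $\Z[t]$. Therefore the kernels of left multiplication by $p_1(h),p_2(h),\dots$ on $R/J(R)$ are independent right ideals. As $R/J(R)$ is semisimple, one of these kernels is zero. The corresponding $p_j(h)$ is a unit of $R/J(R)$, hence of $R$, and the claim follows from Lemma \ref{lem-homogeneous}.

By (F2), there is $n$ such that every product of $n$ elements of $\mathcal H$ lies in $J(R)$. For $a_1,\dots,a_n\in J$ we have
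$$(a_1x^{-1})\cdots(a_nx^{-1})=a_1\varphi^{-1}(a_2)\cdots\varphi^{-(n-1)}(a_n)\,x^{-n}.$$
Since $J$ is invariant and $x$ is a unit, we get $J^n\subseteq J(R)$. Applying Proposition \ref{prop-toeplitz} to $J^n$, we obtain
$$\big(J\Lx\big)^n\subseteq(J^n)\Lx\subseteq J(R),$$
and so $J\Lx\subseteq J(R)$.
\end{proof}

\subsection{Lifting idempotents}

Since $J$ need not be nil, the usual way of lifting idempotents is not available. We construct projective covers instead, using the module that Bass attaches to a polynomial unit in his proof of the fundamental theorem of $K$-theory \cite[Chapter XII]{Bas68}.

\begin{proposition}\label{prop-lifting}
If $A$ is semilocal and $J\Lx\subseteq J(R)$, then $A$ is semiperfect.
\end{proposition}
\begin{proof}
Choose $k\ge1$ such that $\psi=\varphi^k$ fixes the central idempotents of $\ol A$. Put $y=x^k$, $R'=A((y,\psi))$, $L=A[[y,\psi]]$ and $\ol L=\ol A[[y,\psi]]$.

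Let $e\in\ol A$ be an idempotent. The modules $e\ol A$ and $\psi(e)\ol A$ have the same length in each simple factor of $\ol A$, so $c\psi(e)c^{-1}=e$ for some unit $c\in\ol A$. Then $cy$ commutes with $e$, and
$$\ol w=(1-e)+ecy$$
is invertible, with inverse $(1-e)+e(cy)^{-1}$. Lift $\ol w$ to an element $w\in A+Ay$. By hypothesis $w$ is a unit of $R$, and hence of $R'$.

Consider the right $A$-module $P=L/wL$. Since $L$ is an $A$-module direct summand of $R'$, so is $wL$. Therefore $wL$ is a direct summand of $L$. Choose $n\ge1$ with $w^{-1}y^n\in L$, so that $y^nL\subseteq wL$. Then $wL/y^nL$ is a direct summand of $L/y^nL\cong A^n$, and we conclude that $P$ is finitely generated and projective. Moreover, $\ol w\,\ol L=(1-e)\ol L\oplus ey\ol L$, which gives
$$P/PJ\cong\ol L/\ol w\,\ol L\cong e\ol L/ey\ol L\cong e\ol A.$$
Thus $P$ is a projective cover of $e\ol A$. Every simple $A$-module is of the form $e\ol A$, so $A$ is semiperfect by (F3).
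\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm-semilocal}
The following are equivalent:
\begin{enumerate}[(a),leftmargin=0.8cm]
\item $R$ is semilocal.
\item $R$ is semiperfect.
\item $A$ is semiperfect and $J(R)=J\Lx$.
\item $A$ is semilocal and $J$ is $\varphi$-Toeplitz nil.
\end{enumerate}
\end{theorem}
\begin{proof}
Propositions \ref{prop-radical} and \ref{prop-lifting} show that (a) implies (c), and Proposition \ref{prop-toeplitz} shows that (c) implies (d). If (d) holds, then $J\Lx\subseteq J(R)$ by Proposition \ref{prop-toeplitz}, and $R/J\Lx$ is semisimple by Corollary \ref{cor-laurent}(iii). This gives (a).

It is clear that (b) implies (a). Assume (c), and write $1=e_1+\dots+e_r$, where the $e_i\in A$ are orthogonal idempotents with primitive images in $\ol A$. By Corollary \ref{cor-laurent}(iii), the modules $e_iR/e_iJ(R)$ are simple, and their direct sum is $R/J(R)$. So every simple $R$-module has some $e_iR$ as a projective cover, and (b) follows from (F3).
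\end{proof}

\subsection{Automorphisms with an inner power}

In the untwisted case, condition (d) can be made more explicit by means of the following perturbation argument.

\begin{lemma}\label{lem-perturbation}
Let $B$ be a semiprime ring, and let $N=J(B)$. If every element of $1+N((y))$ is a unit of $B((y))$, then $N=0$.
\end{lemma}
\begin{proof}
For $u\in1+N((y))$, let $-w(u)$ be the least degree occurring in $u^{-1}$. We claim that, if $w=w(u)\ge1$, then $w(u-ry^{w-1})>w$ for some $r\in N$.

Suppose not. Write $s=u^{-1}=\sum s_iy^i$, and put $b=s_{-w}$ and $c=s_{1-w}$. Note that $0\ne b\in N$. Given $r\in N$, the series $s'=(u-ry^{w-1})^{-1}=\sum s_i'y^i$ has no terms of degree less than $-w$, and it satisfies $s'-s=sry^{w-1}s'$. Comparing the coefficients of degrees $-w-1$ and $-w$, we get
$$brs'_{-w}=0\qquad\text{and}\qquad(1-cr)s'_{-w}=b(1+rs'_{1-w}).$$
Both $1-cr$ and $1+rs'_{1-w}$ are units, so $br(1-cr)^{-1}b=0$. Any $z\in N$ equals $r(1-cr)^{-1}$ for $r=(1+zc)^{-1}z$. Hence $bNb=0$, and $(bB)^3\subseteq bNbB=0$. This contradicts semiprimeness, and the claim is proved.

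Now suppose that $0\ne a\in N$, and set $u_0=1-ay^{-1}$. The coefficients of $s=u_0^{-1}$ satisfy $s_0\in1+N$ and $s_{-1}=as_0\ne0$, so $w(u_0)\ge1$. The claim provides a sequence $(u_n)$ in $1+N((y))$ such that $w(u_n)$ is strictly increasing and $u_{n+1}-u_n\in Ny^{w(u_n)-1}$. It converges $y$-adically to some $u\in1+N((y))$. For large $n$ we have $u^{-1}u_n\in1+yB[[y]]$, and therefore $w(u_n)=w(u)$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm-inner}
Suppose that $\varphi^k$ is inner for some $k\ge1$. Then $R$ is semilocal if and only if $A/\beta(A)$ is semisimple.
\end{theorem}
\begin{proof}
Let $\varphi^k$ be conjugation by the unit $c$. Then $y=c^{-1}x^k$ commutes with $A$, and $A((x^k,\varphi^k))=A((y))$. If $R$ is semilocal, then Theorem \ref{thm-semilocal} shows that $A$ is semilocal and that $1+J((y))$ consists of units of $A((y))$. Lemma \ref{lem-perturbation}, applied to $B=A/\beta(A)$, gives $J=\beta(A)$.

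Conversely, suppose that $A/\beta(A)$ is semisimple. By Corollary \ref{cor-laurent}(iii), it suffices to show that $1-f$ is left invertible for every $f\in\beta(A)\Lx$. Assume that this fails for some $f$, and let $\mathcal I$ be the set of invariant ideals $I$ such that $1-f$ is not left invertible in $(A/I)\Lx$.

A series $u$ is left invertible if and only if $gu\in1+xA[[x,\varphi]]$ for some Laurent polynomial $g$. For a given $g$, this amounts to the vanishing of finitely many coefficients. Hence $\mathcal I$ is closed under unions of chains, and it has a maximal element $I$.

If $A/I$ had a nonzero nilpotent ideal, then the sum of its first $k$ translates under $\varphi$ would be a nonzero nilpotent invariant ideal $I'/I$. By maximality, $1-f$ would be left invertible modulo the nilpotent ideal $(I'/I)\Lx$, and thus in $(A/I)\Lx$. So $A/I$ is semiprime. But then $\beta(A)\subseteq I$ and the image of $f$ is zero, which is absurd.
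\end{proof}

\subsection{Two examples}

The first example completes the answer to (3.3).

\begin{example}\label{ex-nonnil}
Let $K$ be a field and, for $i\in\Z$, let $N_i$ be a copy of $tK[[t]]$. Let
$$A=K\oplus\bigoplus_{i\in\Z}N_i,\qquad\text{where }N_iN_j=0\text{ for }i\ne j,$$
and let $\varphi$ be the shift, taking $N_i$ to $N_{i+1}$. Then $A$ is a commutative reduced local ring, with $J=\bigoplus_iN_i\ne0$. We show that $R$ is local.

Let $b\in N_i$ and $g=\sum g_jx^j\in R$. Since $bg_j\in N_i$ and $\varphi^j(b)\in N_{i+j}$, we have $bgb=bg_0b$. So $f=bg$ satisfies $f^2=cf$, where $c=bg_0\in J$. It follows that
$$\big(1+(1-c)^{-1}f\big)(1-f)=1.$$
Thus $1-bg$, and hence also $1-gb$, is left invertible for all $g\in R$. This means that $b\in J(R)$. By Proposition \ref{prop-toeplitz}, $J\Lx\subseteq J(R)$, and the quotient $R/J\Lx=K((x))$ is a field.
\end{example}

A module is \emph{distributive} if its lattice of submodules is, and a ring is \emph{right semidistributive} if it is a direct sum of distributive right ideals. It is asked in \cite[Question 3.1]{Tug20} whether $R$ is right semidistributive whenever $A$ is right semidistributive and right Artinian.

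\begin{example}\label{ex-semidistributive}
Let $A\subseteq M_3(K)$ be spanned by the matrix units $e_{11},e_{22},e_{33},e_{12},e_{13}$, and let $\varphi$ interchange the indices $2$ and $3$. The modules $e_{22}A$ and $e_{33}A$ are simple and non-isomorphic, and the radical of the local module $e_{11}A$ is isomorphic to their direct sum. So $A$ is right semidistributive.

Left multiplication by $x$ is an isomorphism from $M=e_{22}R$ onto $e_{33}R$. Hence $e_{11}R$ contains $e_{12}R\oplus e_{13}R\cong M\oplus M$, and it is not distributive. Its endomorphism ring is the field $K((x))$, so in any finite direct decomposition of $R$ some summand contains a copy of $e_{11}R$. Therefore $R$ is not right semidistributive.
\end{example}

\section{Realizing type semigroups}\label{sec-type}

Let $K$ be a field and $B$ a regular $K$-algebra. Let $\Phi$ be a $K$-linear functor from the category of finitely generated projective $B$-modules to itself. We denote by $V(B)_\Phi$ the quotient of $V(B)$ by the relations $[P]=[\Phi P]$. In order to apply Section \ref{sec-graded}, we make $\Phi$ invertible by the usual Spanier--Whitehead stabilization.

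\begin{construction}\label{con-stable}
Let $\mathcal C$ be the category whose objects are the pairs $(P,m)$, with $P$ a finitely generated projective $B$-module and $m\in\Z$, and whose morphisms are given by
$$\Hom_{\mathcal C}\big((P,m),(Q,n)\big)=\varinjlim_k\Hom_B(\Phi^{k+m}P,\Phi^{k+n}Q).$$
The rule $\Sigma(P,m)=(P,m+1)$ defines an automorphism of $\mathcal C$, and $(P,m+1)\cong(\Phi P,m)$. Put $U=(B,0)$ and, for an object $Y$ of $\mathcal C$, set
$$H(Y)=\bigoplus_{n\in\Z}\Hom_{\mathcal C}(U,\Sigma^nY),\qquad S=H(U).$$
For $y\in H(Y)_n$ and $s\in S_m$, define $ys=\Sigma^m(y)\circ s$. Then $S$ is a graded $K$-algebra, $H(Y)$ is a graded $S$-module, and $H(\Sigma Y)=H(Y)(1)$.
\end{construction}

\begin{proposition}\label{prop-realize}
The ring $\wh S$ is an exchange $K$-algebra, and there is an isomorphism $V(\wh S)\cong V(B)_\Phi$ taking $[\wh S]$ to $[B]$.
\end{proposition}
\begin{proof}
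Any finite set of morphisms and relations in $\mathcal C$ is represented at a common stage of the direct limits. Hence $\mathcal C$ is additive, its idempotents split, and for each morphism $f$ there is $g$ with $fgf=f$. Also, $(P,m)\cong(Q,n)$ if and only if $\Phi^{k+m}P\cong\Phi^{k+n}Q$ for some $k$. It follows that $(P,m)\mapsto[P]$ identifies the monoid of isomorphism classes of $\mathcal C$, modulo the relations $[Y]=[\Sigma Y]$, with $V(B)_\Phi$. The inverse is $[P]\mapsto[(P,0)]$.

We have $H(\Sigma^kU)=S(k)$, and the graded maps $S(k)\to H(Y)$ are parametrized by $H(Y)_{-k}\cong\Hom_{\mathcal C}(\Sigma^kU,Y)$. Every object of $\mathcal C$ is a summand of a finite sum of objects $\Sigma^kU$, and idempotents split in $\mathcal C$. So $H$ is an equivalence from $\mathcal C$ to $\gp(S)$. In particular $\Vgr(S)_{\Z}\cong V(B)_\Phi$, and the image of each map in $\gp(S)$ is a direct summand. Thus $S$ is graded regular, and the result follows from Theorems \ref{thm-V} and \ref{thm-exchange}.
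\end{proof}

Let $\sigma\colon X\to X$ be a local homeomorphism of a totally disconnected compact Hausdorff space. Its \emph{type semigroup} $\Typ(X,\sigma)$ is the commutative monoid generated by symbols $[W]$, for $W\subseteq X$ clopen, subject to
$$[\emptyset]=0,\qquad[W\sqcup W']=[W]+[W'],\qquad[W]=[\sigma(W)]\ \text{ if }\sigma|_W\text{ is injective}.$$

\begin{theorem}\label{thm-type}
For every field $K$, there is an exchange $K$-algebra $R$ and an isomorphism $V(R)\cong\Typ(X,\sigma)$ taking $[R]$ to $[X]$.
\end{theorem}
\begin{proof}
Let $B$ be the regular algebra of locally constant functions $X\to K$. Each finitely generated projective $B$-module is a finite sum of modules $1_WB$, and it is determined by its rank function. So $V(B)$ is the monoid presented by the first two families of relations above.

Let $\Phi$ be restriction of scalars along $b\mapsto b\circ\sigma$. If $W$ is clopen and $\sigma|_W$ is injective, then $\Phi(1_WB)\cong1_{\sigma(W)}B$. Every clopen set is a finite disjoint union of such sets $W$. Hence $\Phi$ preserves finitely generated projective modules, and $V(B)_\Phi=\Typ(X,\sigma)$. Now apply Proposition \ref{prop-realize}.
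\end{proof}

We close by showing that, over uncountable fields, the algebra in Theorem \ref{thm-type} cannot always be chosen regular.

\begin{example}\label{ex-shift}
Let $\sigma$ be the shift on $X=\{0,1\}^{\Z}$, and let $M=\Typ(X,\sigma)$. For a word $\omega$, write $[\omega]$ for the class of any cylinder set defined by $\omega$. Then
$$[00]+[01]=[0]=[00]+[10].$$
Counting the visits of the orbit of $\cdots000111\cdots$ to a clopen set gives a homomorphism $M\to\Z^+\cup\{\infty\}$, which takes the value $1$ on $[01]$ and the value $0$ on $[10]$. So $M$ is not cancellative. On the other hand, the uniform Bernoulli measure gives a faithful state on $M$.

A tame stably finite refinement monoid is cancellative \cite{AG15}, so $M$ is wild. By a result of Goodearl \cite[Proposition 4.1]{Ara09}, a non-cancellative conical refinement monoid with a faithful state is not realized by any regular algebra over an uncountable field. Nevertheless, by Corollary \ref{cor-laurent}, $M$ is realized over every field $K$ by the exchange algebra $B\Lx$, where $B$ is the algebra of locally constant functions $X\to K$ and $\varphi(b)=b\circ\sigma$.
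\end{example}

\begin{thebibliography}{99}

\bibitem{AF92} F.~W. Anderson and K.~R. Fuller, \emph{Rings and categories of modules}, 2nd ed., Springer, 1992.

\bibitem{Ara09} P. Ara, \emph{The realization problem for von Neumann regular rings}, in: Ring Theory 2007, World Scientific, 2009, 21--37.

\bibitem{ABCPV26} P. Ara, J. Bosa, L. Cantier, E. Pardo and E. Vilalta, \emph{Super adaptable graphs and the realization problem}, arXiv:2609.21420.

\bibitem{ABP20} P. Ara, J. Bosa and E. Pardo, \emph{The realization problem for finitely generated refinement monoids}, Selecta Math. (N.S.) \textbf{26} (2020), no.~33.

\bibitem{AB07} P. Ara and M. Brustenga, \emph{The regular algebra of a quiver}, J. Algebra \textbf{309} (2007), 207--235.

\bibitem{AG15} P. Ara and K.~R. Goodearl, \emph{Tame and wild refinement monoids}, Semigroup Forum \textbf{91} (2015), 1--27.

\bibitem{AG17} P. Ara and K.~R. Goodearl, \emph{The realization problem for some wild monoids and the Atiyah problem}, Trans. Amer. Math. Soc. \textbf{369} (2017), 5665--5710.

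\bibitem{Bas68} H. Bass, \emph{Algebraic $K$-theory}, Benjamin, 1968.

\bibitem{CD93} R. Camps and W. Dicks, \emph{On semilocal rings}, Israel J. Math. \textbf{81} (1993), 203--211.

\bibitem{GW76} K.~R. Goodearl and R.~B. Warfield, Jr., \emph{Algebras over zero-dimensional rings}, Math. Ann. \textbf{223} (1976), 157--168.

\bibitem{Kap72} I. Kaplansky, \emph{Fields and rings}, 2nd ed., University of Chicago Press, 1972.

\bibitem{Nic77} W.~K. Nicholson, \emph{Lifting idempotents and exchange rings}, Trans. Amer. Math. Soc. \textbf{229} (1977), 269--278.

\bibitem{Son95} K. Sonin, \emph{Regular rings of Laurent series}, Fundam. Prikl. Mat. \textbf{1} (1995), 315--317.

\bibitem{Son96} K. Sonin, \emph{Semiprime and semiperfect rings of Laurent series}, Math. Notes \textbf{60} (1996), 222--226.

\bibitem{Tug20} A. Tuganbaev, \emph{Semidistributive Laurent series rings}, arXiv:2006.06757.

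\bibitem{Vit24} D. Vitas, \emph{Skew Laurent series ring over a Dedekind domain}, arXiv:2412.09515.

\bibitem{Zie14} M. Ziembowski, \emph{Laurent series ring over semiperfect ring can not be semiperfect}, Comm. Algebra \textbf{42} (2014), 664--666.

\end{thebibliography}

\end{document}
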